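\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A direct proof of blow-up for 2D cubic ZK]{A direct proof of blow-up for the 2D cubic Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farah, Holmer, Roudenko and Yang that $H^1$ solutions of the 2D cubic Zakharov-Kuznetsov equation with negative energy and mass close to that of the ground state blow up in finite or infinite time. Two virial estimates, applied to the solution itself, show that its local distance to the soliton is square integrable in rescaled time. Negative energy then forces the scale to zero. No limiting solution is constructed and no Liouville theorem is needed. The coercivity of the virial form, previously verified by computer, is proved by hand. The argument also gives the bound $\int_0^T\|\nabla u(t)\|_{L^2}^{-1}\,dt\le E(u)^{-2}$.
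\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the 2D cubic Zakharov-Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
\partial_t u+\partial_x(\Delta u+u^3)=0,\qquad \bx=(x,y)\in\R^2 .
\end{equation}
Its quadratic version goes back to the work \cite{ZK} on ion-acoustic waves in a magnetized plasma. The flow conserves the mass and the energy,
$$
M(u)=\int u^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac14\int u^4 .
$$
The symmetry $u\mapsto\lambda u(\lambda\bx,\lambda^3t)$ leaves the mass unchanged, so \eqref{ZK} is $L^2$-critical. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$. Then $Q(x-t,y)$ is a solitary wave of zero energy, and solutions with $M(u)<M(Q)$ are global and bounded in $H^1$.

For the critical generalized KdV (gKdV) equation, Merle \cite{Me} proved that negative energy solutions with mass just above the threshold blow up, using the Liouville theorem of Martel \& Merle \cite{MM00}. Farah, Holmer, Roudenko \& Yang \cite{FHRY} obtained the same conclusion for \eqref{ZK}. They extract spatially localized solutions as weak limits, control their scale by an $L^1$-type conservation law, and pass to a second limit that solves the linearized equation. This last solution is excluded by a virial estimate whose coercivity is checked numerically. Holmer \& Roudenko \cite{HR} later reduced the numerical input to a few signs and eigenvalues.

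Finite time blow-up, with a rate, was proved by Chen, Lan \& Yuan \cite{CLY} and by Bozgan, Ghoul, Masmoudi \& Yang \cite{BGMY}, following Martel, Merle \& Rapha\"el \cite{MMR}. Both works assume polynomial decay of the data as $x\to+\infty$, so they do not contain the $H^1$ theorem. Both also rely on computer-assisted spectral information.

Our purpose is to give a direct proof, without numerics, of the following statement.

\begin{theorem}[main theorem]\label{T:main}
There is $\alpha_0>0$ with the following property. Let $u$ be an $H^1$ solution of \eqref{ZK} with maximal forward lifespan $[0,T)$, $T\le+\infty$, such that
\begin{equation}\label{E:hyp}
E(u)<0\qquad\text{and}\qquad \alpha(u):=M(u)-M(Q)\le\alpha_0 .
\end{equation}
Then $\|\nabla u(t)\|_{L^2}\to+\infty$ as $t\nearrow T$. Moreover,
\begin{equation}\label{E:quant}
\int_0^T\frac{dt}{\|\nabla u(t)\|_{L^2}}\le\frac1{E(u)^2}.
\end{equation}
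\end{theorem}

The first conclusion is \cite[Theorem 1.1]{FHRY}. The bound \eqref{E:quant} appears to be new. It does not decide whether $T$ is finite.

The proof has three steps, which we state using the notation of \S\ref{S:notation}. The theorem follows in a few lines from the first.

\begin{proposition}[integrated local decay]\label{P:decay}
For every sufficiently small $\eta>0$ there is $\alpha_0>0$ such that, under \eqref{E:hyp} and after replacing $u$ by $-u$ if necessary, there are $C^1$ functions $\lambda(t)>0$ and $\bz(t)\in\R^2$ for which
\begin{equation}\label{E:eps}
\epsilon(\bx,t)=\lambda(t)\,u\big(\lambda(t)\bx+\bz(t),t\big)-Q(\bx)
\end{equation}
satisfies
$$
\sup_{0\le t<T}\|\epsilon(t)\|_{H^1}\le\eta,\qquad |\lambda^2\lambda_t|\le1,\qquad
\int_0^T\|\epsilon(t)\|_{\loc}^2\,\frac{dt}{\lambda(t)^3}\le\eta .
$$
\end{proposition}

This is deduced from an estimate for the linearized flow with a source term.

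\begin{proposition}[linearized virial estimate]\label{P:virial}
Let $I$ be a compact interval. Suppose that $w,xw\in C(I;H^1)$, that $F,xF\in C(I;H^{-1})$, and that
\begin{equation}\label{E:w}
\partial_s w=\partial_x\cL w+m_0\Lambda Q+m_1Q_x+m_2Q_y+F
\end{equation}
with continuous coefficients $m_j(s)$. If $w(s)$ is orthogonal to $Q^3$, $Q_x$ and $Q_y$ for all $s\in I$, then
$$
\int_I\|w\|_{H^1}^2\,ds\lesssim\sup_I\|\la x\ra w\|^2+\int_I\|F\|_*^2\,ds .
$$
\end{proposition}

That estimate rests on a quadratic form inequality.

\begin{proposition}[coercivity of the virial form]\label{P:spectral}
Let
$$
\cB(v)=\la\cL v,v\ra+2\|v_x\|^2-\frac4{M_Q}\la v_x,Q^3\ra\la v,xQ\ra .
$$
If $v\in H^1$ is orthogonal to $Q$ and $Q_x$, then
$$
\cB(v)\ge\la\cL v,v\ra+\tfrac12\|v_x\|^2\gtrsim\|v\|_{H^1}^2 .
$$
\end{proposition}

\subsection{Outline}
Section \ref{S:prelim} lists the classical facts that we use, and \S\ref{S:mod} contains the modulation argument. In \S\ref{S:decay} we derive Prop.~\ref{P:decay} from Prop.~\ref{P:virial}. A virial estimate at a large scale $A$ bounds the $H^1$ norm of $\epsilon$ on the strip $|x|\lesssim A$ by its norm near the soliton. We then apply Prop.~\ref{P:virial} to $\chi\epsilon$, where $\chi$ is a logarithmic cutoff supported in $|\bx|\le A$. This gives the reverse bound with a factor $1/\log A$, and the two estimates close. Because $\chi$ has compact support, the scaling term in the equation for $\epsilon$ is a harmless source, and the size of $\lambda$ plays no role. In \S\ref{S:main}, conservation of energy gives $\lambda^2|E(u)|\lesssim\|\epsilon\|_\loc$, so $\lambda$ is integrable in time and tends to zero. Propositions \ref{P:virial} and \ref{P:spectral} are proved in \S\ref{S:virial} and \S\ref{S:spectral}.

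Several ideas come from earlier work. The dual variable $\cL w$ is due to Martel \cite{Ma} and was brought to ZK by C\^ote, Mu\~noz, Pilod \& Simpson \cite{CMPS}. Its regularization is due to Kenig \& Martel \cite{KM}. The orthogonality conditions in Prop.~\ref{P:virial}, its homogeneous case, and the form $\cB$ (with an additional nonnegative potential) are from \cite{FHRY}. The splitting of this form into $\cL$, a nonnegative part and a term of rank two is in \cite{HR}.

A direct virial argument replaced the Liouville theorem for subcritical gKdV in \cite{MM05}. Coupling a large scale virial estimate with one for a transformed problem is the method of Kowalczyk, Martel \& Mu\~noz \cite{KMM}; see \cite{CM} for a variant for subcritical gKdV. In \cite{CLY} the dual virial of \cite{FHRY} is applied to the nonlinear remainder for decaying data. The use of the energy to bound $\lambda^2$ is familiar from \cite{MM02,MMR}. What we add is the closing of the two estimates in the critical case with no decay assumption, and the analytic proof of Prop.~\ref{P:spectral}.

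\section{Notation}\label{S:notation}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R^2)$, and use the latter for duality pairings too. Integrals without a differential are over $\R^2$. Set $r=|\bx|$, $\la x\ra=(1+x^2)^{1/2}$, $M_Q=\|Q\|^2$, and
$$
\cL=-\Delta+1-3Q^2,\qquad \Lambda=1+\bx\cdot\nabla .
$$
We use the norms
$$
\|f\|_\loc=\|e^{-r/4}f\|,\qquad \|F\|_*=\|F\|_{H^{-1}}+\|xF\|_{H^{-1}} .
$$
For smooth $g$, writing $g\,\partial_jf=\partial_j(gf)-(\partial_jg)f$, and likewise for $xg$, gives
\begin{equation}\label{E:star}
\|gf\|_*+\|g\,\partial_jf\|_*\lesssim\big\|\la x\ra(|g|+|\nabla g|)f\big\| .
\end{equation}
Constants in $\lesssim$ do not depend on the solution, the time interval, or the parameters $A$, $\eta$, $\delta$ introduced below.

\section{Local theory and ground state properties}\label{S:prelim}

For data in $H^1$, equation \eqref{ZK} has a maximal solution $u\in C([0,T);H^1)$. It conserves $M$ and $E$, and if $T<\infty$ then $\|\nabla u(t)\|\to\infty$ as $t\nearrow T$; see \cite{Fam,LP,RV}. We need nothing else from the Cauchy theory.

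The ground state is smooth, $Q'(r)<0$ for $r>0$, and $|\partial^\beta Q|\lesssim_\beta e^{-r}$; see \cite{BL,Kw}. The Pohozaev identities and direct computation give
\begin{equation}\label{E:ids}
\begin{gathered}
\|\nabla Q\|^2=M_Q,\qquad \int Q^4=2M_Q,\qquad \la\Lambda Q,Q^3\ra=M_Q,\\
\cL Q=-2Q^3,\qquad \cL\Lambda Q=-2Q,\qquad \cL\nabla Q=0 .
\end{gathered}
\end{equation}
The sharp Gagliardo-Nirenberg inequality \cite{W83,Kw} reads
\begin{equation}\label{E:GN}
\int f^4\le\frac2{M_Q}\|f\|^2\|\nabla f\|^2,\quad\text{that is,}\quad
E(f)\ge\frac12\|\nabla f\|^2\Big(1-\frac{\|f\|^2}{M_Q}\Big).
\end{equation}
Equality holds only for multiples of translates and dilates of $Q$. We also use two classical properties of $\cL$ \cite{W85,Kw,CGNT}:
\begin{equation}\label{E:L}
\la\cL f,f\ra\ge0\ \text{ if }\la f,Q\ra=0,\qquad \ker\cL=\operatorname{span}\{Q_x,Q_y\}.
\end{equation}
Since $\cL:H^1\to H^{-1}$ is a compact perturbation of an isomorphism, the second property implies
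\begin{equation}\label{E:inv}
\|f\|_{H^1}\lesssim\|\cL f\|_{H^{-1}}\quad\text{if }\la f,\nabla Q\ra=0 .
\end{equation}

Our virial identities are cases of Kato's identity \cite{Ka}. If $f\in C(I;H^1)$ solves $\partial_sf+\partial_x\Delta f=G$ with $G\in C(I;H^{-1}_\loc)$, and $\Psi\in C_c^\infty(\R^2)$, then
\begin{equation}\label{E:Kato}
\frac d{ds}\int\Psi f^2=-\int\big(3\Psi_xf_x^2+\Psi_xf_y^2+2\Psi_yf_xf_y\big)+\int(\partial_x\Delta\Psi)f^2+2\la G,\Psi f\ra .
\end{equation}
To see this, mollify $f$ in space, integrate by parts, and remove the mollifier in the time-integrated identity. For a weight $\psi(x)$ we take $\Psi=\psi(x)\theta(\bx/\rho)$, with $\theta\in C_c^\infty$ equal to $1$ near $0$, and let $\rho\to\infty$. In both of our applications the derivatives of $\Psi$ of orders one to three are bounded uniformly in $\rho$. In the first, so are $\Psi$ and $\bx\cdot\nabla\Psi$; in the second, $xf\in C(I;H^1)$ and $xG\in C(I;H^{-1})$. The limits therefore follow by dominated convergence.

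\section{Geometrical decomposition}\label{S:mod}

From here through \S\ref{S:decay}, $A\ge8$ is a large parameter and
$$
\eta=A^{-3}.
$$
Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and let $\chi=\chi_0(\log r/\log A)$. Then
\begin{equation}\label{E:chi}
\chi=1\ \text{ for } r\le\sqrt A,\qquad \chi=0\ \text{ for } r\ge A,\qquad
\la x\ra|\partial^\beta\chi|\lesssim_\beta\frac1{\log A}\ \text{ for }\beta\ne0 .
\end{equation}
We build $\chi$ into the orthogonality conditions, so that Prop.~\ref{P:virial} will apply to $\chi\epsilon$.

\begin{lemma}[modulation]\label{L:mod}
For every sufficiently large $A$ there is $\alpha_0>0$ such that, under \eqref{E:hyp} and after replacing $u$ by $-u$ if necessary, there are $C^1$ functions $\lambda>0$ and $\bz=(z_1,z_2)$ on $[0,T)$ for which the remainder \eqref{E:eps} satisfies
\begin{equation}\label{E:orth}
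\|\epsilon\|_{H^1}\le\eta,\qquad \la\chi\epsilon,Q^3\ra=\la\chi\epsilon,Q_x\ra=\la\chi\epsilon,Q_y\ra=0 .
\end{equation}
In the time variable $s=\int_0^t\lambda^{-3}\,dt'$,
\begin{equation}\label{E:eq}
\partial_s\epsilon=\partial_x(\cL\epsilon-N)+\cD(Q+\epsilon),
\end{equation}
where $N=3Q\epsilon^2+\epsilon^3$, $\cD=m_0\Lambda+m_1\partial_x+m_2\partial_y$, and
\begin{equation}\label{E:m}
m=(m_0,m_1,m_2)=\lambda^2\big(\lambda_t,\ \partial_tz_1-\lambda^{-2},\ \partial_tz_2\big),\qquad |m|\lesssim\|\epsilon\|_\loc .
\end{equation}
\end{lemma}

\begin{proof}
The argument is standard; compare \cite{Me,FHRY}. Suppose first that $E(f_n)<0$, $\|\nabla f_n\|^2=M_Q$ and $\limsup\|f_n\|^2\le M_Q$. Then $\int f_n^4>2M_Q$. A bounded sequence in $H^1$ that stays away from $0$ in $L^4$ has, after translations, a nonzero weak subsequential limit \cite[Lemma I.1]{Li}. So we may assume that $f_n\to f\neq0$ weakly in $H^1$ and almost everywhere. With $g_n=f_n-f$, weak convergence and the Brezis-Lieb lemma \cite{BrL} give
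$$
\limsup\|g_n\|^2\le M_Q-\|f\|^2,\qquad E(f)+E(g_n)=E(f_n)+o(1)\le o(1).
$$
By \eqref{E:GN}, $E(f)\ge0$ and $E(g_n)\ge c\|\nabla g_n\|^2$ for some $c>0$ and all large $n$. Hence $\nabla g_n\to0$ in $L^2$ and $E(f)=0$, which forces $\|f\|^2=M_Q$. Thus $f_n\to f$ in $H^1$, and $f$ is an optimizer in \eqref{E:GN} with $\|f\|^2=\|\nabla f\|^2=M_Q$. It is therefore a translate of $\pm Q$.

It follows that, for small $\alpha_0$, each $u(t)$ can be rescaled and translated to lie as close as we wish to $\pm Q$ in $H^1$. The orbits of $Q$ and $-Q$ are a positive distance apart in $L^2$, so the sign does not depend on $t$. We take it to be $+$.

Let $(Y_0,Y_1,Y_2)=(Q^3,Q_x,Q_y)$. The map
$$
(f,\lambda,\bz)\mapsto\big(\la\lambda f(\lambda\,\cdot+\bz)-Q,\chi Y_j\ra\big)_{j=0,1,2}
$$
is $C^1$ on $H^{-2}\times(0,\infty)\times\R^2$, as one sees by moving the change of variables onto $\chi Y_j$. It vanishes at $(Q,1,0)$. Its Jacobian $J$ in $(\lambda,\bz)$ at that point tends to $\operatorname{diag}(M_Q,\frac12M_Q,\frac12M_Q)$ as $A\to\infty$. For fixed large $A$ and small $\alpha_0$, the implicit function theorem gives parameters satisfying \eqref{E:orth} near each time. Two sets of parameters with very small remainders are close to each other in relative scale and position, so local uniqueness shows that these choices agree. They are $C^1$ because $u\in C^1([0,T);H^{-2})$.

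Substituting \eqref{E:eps} into \eqref{ZK} gives \eqref{E:eq}. Pairing it with $\chi Y_j$ yields
$$
(Jm)_j+\la\cD\epsilon,\chi Y_j\ra=\la\cL\epsilon-N,\partial_x(\chi Y_j)\ra .
$$
Each derivative of $\chi Y_j$ is $O(e^{-r})$, uniformly in $A$. After integration by parts, the second term on the left is $O(\eta|m|)$, and the right side is $O\big(\|\epsilon\|_\loc(1+\|\epsilon\|+\|\epsilon\|_{L^4}^2)\big)$. This proves \eqref{E:m}.
\end{proof}

\section{Integrated local decay, proof of Proposition \ref{P:decay}}\label{S:decay}

Let $\epsilon$ be given by Lemma \ref{L:mod}, and let $I=[0,S]$ be any compact interval in the range of $s$. Put
$$
\omega=\sech(x/A),\qquad \|\epsilon\|_A^2=\int\omega^2\big(|\nabla\epsilon|^2+\epsilon^2\big).
$$
We have $\omega\ge e^{-r/8}$ and $|\nabla\omega|\le\omega$. With \eqref{E:m} and the Sobolev inequality, this gives
\begin{equation}\label{E:basic}
|m|\lesssim\|\epsilon\|_\loc\le\|\epsilon\|_A,\qquad
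\|\omega\epsilon\|_{L^4}\lesssim\|\epsilon\|_A .
\end{equation}

\begin{lemma}[virial estimate at scale $A$]\label{L:large}
For large $A$,
$$
\int_I\|\epsilon\|_A^2\,ds\lesssim A\eta^2+\int_I\|\epsilon\|_\loc^2\,ds .
$$
\end{lemma}

\begin{proof}
Let $\psi=A\tanh(x/A)$. Then
$$
\psi'=\omega^2,\qquad |\psi|\le\min(|x|,A),\qquad |\psi'''|\le4A^{-2}\omega^2,\qquad |x|\psi'\le A\omega .
$$
By \eqref{E:eq} and \eqref{E:Kato},
\begin{align*}
\frac d{ds}\int\psi\epsilon^2
={}&-\int\psi'(3\epsilon_x^2+\epsilon_y^2+\epsilon^2)+\int\psi'''\epsilon^2\\
&+\int(3\psi'Q^2-6\psi QQ_x)\epsilon^2+2\int\psi\,\epsilon\,\cD Q\\
&+\int(4\psi'Q-2\psi Q_x)\epsilon^3+\frac32\int\psi'\epsilon^4\\
&-\int(m_0x+m_1)\psi'\epsilon^2 .
\end{align*}
The first line is at most $-(1-4A^{-2})\|\epsilon\|_A^2$. The second is $O(\|\epsilon\|_\loc^2)$, by \eqref{E:m} and the decay of $Q$. Since $|\psi Q_x|\lesssim\omega^2$, the third is bounded by a constant times
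$$
\|\omega\epsilon\|_{L^4}^2\big(\|\epsilon\|+\|\epsilon\|_{L^4}^2\big)\lesssim\eta\|\epsilon\|_A^2 .
$$
The fourth is bounded by a constant times $A|m|\,\|\omega\epsilon\|\,\|\epsilon\|\lesssim A\eta\|\epsilon\|_A^2$. As $A\eta=A^{-2}$, we obtain
$$
\frac d{ds}\int\psi\epsilon^2\le-\frac12\|\epsilon\|_A^2+C\|\epsilon\|_\loc^2 .
$$
Integrate over $I$ and use $|\int\psi\epsilon^2|\le A\eta^2$.
\end{proof}

\begin{lemma}[estimate near the soliton]\label{L:small}
For large $A$,
$$
\int_I\|\epsilon\|_\loc^2\,ds\lesssim A^2\eta^2+\frac1{(\log A)^2}\int_I\|\epsilon\|_A^2\,ds .
$$
\end{lemma}

\begin{proof}
By \eqref{E:orth} and \eqref{E:eq}, the function $w=\chi\epsilon$ satisfies the hypotheses of Prop.~\ref{P:virial} with
$$
F=[\chi,\partial_x\cL]\epsilon+(\chi-1)\cD Q+\chi\cD\epsilon-\chi\partial_xN .
$$
The commutator is the sum of $-(1-3Q^2)\chi_x\epsilon$ and constant multiples of $(\partial^\beta\chi)\partial^\gamma\epsilon$ with $\beta\ne0$ and $|\gamma|\le2$. On the support of $\chi$ we have $\omega\gtrsim1$ and $r\le A$. Hence \eqref{E:star}, \eqref{E:chi} and \eqref{E:basic} give
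\begin{align*}
\|[\chi,\partial_x\cL]\epsilon\|_*&\lesssim(\log A)^{-1}\|\epsilon\|_A,\\
\|(\chi-1)\cD Q\|_*&\lesssim e^{-\sqrt A/2}|m|\lesssim e^{-\sqrt A/2}\|\epsilon\|_A,\\
\|\chi\cD\epsilon\|_*&\lesssim A^2|m|\,\|\epsilon\|_{H^1}\lesssim A^2\eta\|\epsilon\|_A,\\
\|\chi\partial_xN\|_*&\lesssim A\|\omega\epsilon\|_{L^4}\big(\|\epsilon\|_{L^4}+\|\epsilon\|_{L^8}^2\big)\lesssim A\eta\|\epsilon\|_A .
\end{align*}
Since $\eta=A^{-3}$, it follows that $\|F\|_*\lesssim(\log A)^{-1}\|\epsilon\|_A$. We also have $\|\la x\ra w\|\lesssim A\eta$ and
$$
\|\epsilon\|_\loc\le\|w\|+\|(1-\chi)e^{-r/4}\epsilon\|\le\|w\|+e^{-\sqrt A/8}\|\epsilon\|_A .
$$
The lemma now follows from Prop.~\ref{P:virial}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:decay}]
Given a small $\eta$, set $A=\eta^{-1/3}$ and take $\alpha_0$ from Lemma \ref{L:mod}. Insert Lemma \ref{L:large} into Lemma \ref{L:small}. All integrals over $I$ are finite, so for large $A$ the term $(\log A)^{-2}\int_I\|\epsilon\|_\loc^2\,ds$ can be absorbed. This leaves
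$$
\int_I\|\epsilon\|_\loc^2\,ds\le CA^2\eta^2=C\eta^{4/3}\le\eta .
$$
Let $I$ exhaust the range of $s$ and recall that $ds=\lambda^{-3}dt$. Finally, $|\lambda^2\lambda_t|=|m_0|\le C\eta\le1$.
\end{proof}

\section{Control of $\lambda(t)$ via the energy, proof of Theorem \ref{T:main}}\label{S:main}

Apply Prop.~\ref{P:decay} with a small fixed $\eta$. Since $E(Q)=0$ and $-\Delta Q-Q^3=-Q$,
$$
\lambda^2E(u)=E(Q+\epsilon)=E(\epsilon)-\int\Big(Q\epsilon+\frac32Q^2\epsilon^2+Q\epsilon^3\Big).
$$
Here $E(u)<0$, while $E(\epsilon)\ge0$ by \eqref{E:GN}. Therefore
$$
\lambda^2|E(u)|\le\int\Big(Q\epsilon+\frac32Q^2\epsilon^2+Q\epsilon^3\Big)\lesssim\|\epsilon\|_\loc .
$$
Square this and integrate against $\lambda^{-3}dt$ to get
\begin{equation}\label{E:lambda}
E(u)^2\int_0^T\lambda(t)\,dt\lesssim\eta .
\end{equation}
Because $\lambda\|\nabla u\|=\|\nabla(Q+\epsilon)\|\ge\frac12\|\nabla Q\|$, this proves \eqref{E:quant} when $\eta$ is small enough.

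If $T<\infty$, blow-up follows from the local theory. Suppose that $T=\infty$. Since $|(\lambda^3)_t|\le3$, an inequality $\lambda(t_0)\ge\mu>0$ implies $\lambda\ge\mu/2$ on $[t_0,t_0+\mu^3/4]$. By \eqref{E:lambda}, for each $\mu$ this is impossible once $t_0$ is large. Hence $\lambda(t)\to0$ and $\|\nabla u(t)\|\to\infty$. \qed

\section{The linearized virial estimate}\label{S:virial}

\begin{proof}[Proof of Proposition \ref{P:virial}]
For $0<\delta\le1$ let $R=(1-\delta\Delta)^{-1}$. The symbol of $R$ and its first derivatives are bounded by $1$. So $R$ is bounded, uniformly in $\delta$, for each of the norms $\|f\|_{H^k}+\|xf\|_{H^k}$ with $k=-1,0,1$. The operator
$$
R\cL=\delta^{-1}+(1-\delta^{-1})R-3RQ^2
$$
is then bounded for the same norms, with bound $C\delta^{-1}$. Define $v=R\cL w$. We have $v,xv\in C(I;H^1)$ and $\cL w=(1-\delta\Delta)v$, and \eqref{E:inv} gives
\begin{equation}\label{E:conv}
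\|\la x\ra v\|\lesssim\delta^{-1}\|\la x\ra w\|,\qquad
\|w\|_{H^1}\lesssim\|(1-\delta\Delta)v\|_{H^{-1}}\le\|v\|_{H^1}.
\end{equation}

Apply $R\cL$ to \eqref{E:w}. By \eqref{E:ids} and the identity $R\cL(1-\delta\Delta)=\cL-3\delta R[\Delta,Q^2]$,
$$
\partial_sv=\cL v_x-3\delta R[\Delta,Q^2]v_x-2m_0RQ+R\cL F .
$$
Differentiating $\la w,Q^3\ra=0$ determines $m_0$:
$$
-M_Qm_0=\la v_x,Q^3\ra-\delta\la v_x,\Delta(Q^3)\ra+\la F,Q^3\ra .
$$
Moreover $RQ=Q+\delta R\Delta Q$, and $\|[\Delta,Q^2]v_x\|_*\lesssim\|v_x\|$ by \eqref{E:star}. Thus
$$
\partial_sv=\cL v_x+\frac2{M_Q}\la v_x,Q^3\ra Q+G,\qquad
\|G\|_*\lesssim\delta\|v\|_{H^1}+\delta^{-1}\|F\|_* .
$$
Identity \eqref{E:Kato} with the weight $x$ now yields
\begin{equation}\label{E:vir}
\frac d{ds}\int xv^2=-\cB(v)+6\int xQQ_xv^2+2\la xG,v\ra .
\end{equation}
The middle term is nonpositive, because $xQ_x\le0$.

By \eqref{E:ids} and $\la w,Q^3\ra=0$, the function $(1-\delta\Delta)v=\cL w$ is orthogonal to $Q$ and $Q_x$. Hence $|\la v,Q\ra|+|\la v,Q_x\ra|\lesssim\delta\|v\|$. So $v$ differs by $O(\delta\|v\|)$ in $H^1$ from its orthogonal projection onto $\{Q,Q_x\}^\perp$. As $\cB$ is a bounded quadratic form on $H^1$, Prop.~\ref{P:spectral} gives $\cB(v)\ge(c-C\delta)\|v\|_{H^1}^2$ with an absolute $c>0$. Then \eqref{E:vir} implies
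$$
\frac d{ds}\int xv^2\le-(c-C\delta)\|v\|_{H^1}^2+C\delta^{-1}\|F\|_*\|v\|_{H^1}.
$$
Fix $\delta$ so that $C\delta\le c/2$. Apply Young's inequality to the last term, integrate over $I$, and use \eqref{E:conv}.
\end{proof}

\section{Coercivity of the virial form}\label{S:spectral}

It remains to prove Prop.~\ref{P:spectral}. The term $2\|v_x\|^2$ will control the term of rank two by itself. For this we need one integral bound on $Q$ and two monotonicity properties.

\begin{lemma}[an $L^6$ bound]\label{L:six}
The function $a=Q^3-2Q$ satisfies $\la a,Q\ra=0$ and $\|a\|^2\le3M_Q$.
\end{lemma}

\begin{proof}
By \eqref{E:ids}, $\la a,Q\ra=0$ and $\|a\|^2=K-4M_Q$, where $K=\int Q^6$. The equation for $Q$ gives
$$
\|\nabla(Q^{3/2})\|^2=\frac94\int Q|\nabla Q|^2=\frac98\la Q^2,Q^3-Q\ra .
$$
Apply \eqref{E:GN} to $Q^{3/2}$, then the inequality $8\xi\zeta\le(2\xi+\zeta)^2$, and then Cauchy-Schwarz:
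$$
K\le\frac9{4M_Q}\la Q^2,Q\ra\la Q^2,Q^3-Q\ra
\le\frac9{32M_Q}\la Q^2,Q^3+Q\ra^2\le\frac9{16}(K+5M_Q).
$$
Hence $K\le\frac{45}7M_Q<7M_Q$.
\end{proof}

The next proof uses the classical device of following the sign of a Pohozaev-type function along the radial equation; see, for example, \cite{Ta}.

\begin{lemma}[two monotone ratios]\label{L:ode}
Let $q(r)=-Q'(r)/(rQ(r))>0$. On $(0,\infty)$, the function $q$ is nonincreasing and $q/Q^2$ is nondecreasing.
\end{lemma}

\begin{proof}
Using $(rQ')'=r(Q-Q^3)$, we compute
\begin{align*}
P_1&:=r^3Q^2q'=r^2\big((Q')^2-Q^2+Q^4\big)+2rQQ',\\
P_2&:=r^3Q^4(q/Q^2)'=P_1+2(rQ')^2 .
\end{align*}
Both functions tend to $0$ as $r\to0$ and as $r\to\infty$. Differentiating once more,
$$
P_1'=2r^3Q^2q\,(q-Q^2),\qquad P_2'=2r^3Q^2q\,(q+Q^2-2).
$$

Suppose that $(r_1,r_2)$, with $r_2\le\infty$, is a component of $\{P_1>0\}$. On it $q$ increases, and so does $q-Q^2$. The function $P_1$ tends to $0$ at both ends, so it has a maximum at an interior point $r_0$, where $q-Q^2=0$. But then $P_1'>0$ on $(r_0,r_2)$, a contradiction. Thus $P_1\le0$.

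Consequently $q+Q^2-2$ is strictly decreasing. If $P_2$ had a negative minimum at some $r_0$, then $q+Q^2-2$ would vanish there and $P_2'$ would be negative on $(r_0,\infty)$, which is impossible. Thus $P_2\ge0$.
\end{proof}

Now define the exponentially decaying radial functions
$$
W(r)=\int_r^\infty\rho\,Q(\rho)\,d\rho,\qquad Z(r)=\int_r^\infty\rho\,Q(\rho)^3\,d\rho .
$$
They satisfy $\nabla W=-\bx Q$ and, by the radial equation, $W=Z-rQ'$.

\begin{lemma}[a negative correlation]\label{L:corr}
Let $\kappa=\la W,Q\ra/M_Q$ and $b=W-\kappa Q$. Then
$$
\|b\|^2\le(\kappa-1)M_Q=-\la a,b\ra .
$$
\end{lemma}

\begin{proof}
Integration by parts gives $\la Q,-rQ'\ra=M_Q$. Since $a=-\Delta Q-Q$ is orthogonal to $Q$,
$$
\la a,b\ra=\la a,W\ra=\la\nabla Q,\nabla W\ra-\kappa M_Q=(1-\kappa)M_Q .
$$
Since $b$ is also orthogonal to $Q$,
\begin{equation}\label{E:b}
\|b\|^2=\la b,W\ra=\la b,-rQ'\ra+\la b,Z\ra .
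\end{equation}
Another integration by parts gives $\la W,-rQ'\ra=2\kappa M_Q-\|rQ\|^2$. Also $M_Q=\la rQ,-Q'\ra\le\|rQ\|M_Q^{1/2}$, so $\|rQ\|^2\ge M_Q$. Hence
$$
\la b,-rQ'\ra=\kappa M_Q-\|rQ\|^2\le(\kappa-1)M_Q .
$$

We claim that $\la b,Z\ra\le0$, which by \eqref{E:b} completes the proof. Lemma \ref{L:ode} gives
$$
W(r)=\int_r^\infty\frac{-Q'}q\,d\rho\ge\frac{Q(r)}{q(r)},\qquad
Z(r)=\int_r^\infty\frac{Q^2}q\,(-Q')\,d\rho\le\frac{Q(r)^3}{q(r)} .
$$
Therefore
$$
\Big(\frac WQ\Big)'=\frac{rq}Q\Big(W-\frac Qq\Big)\ge0,\qquad
\Big(\frac ZQ\Big)'=\frac{rq}Q\Big(Z-\frac{Q^3}q\Big)\le0 .
$$
As $\la b,Q\ra=0$, there is $r_0>0$ with $b(r_0)=0$. Put $c_0=Z(r_0)/Q(r_0)$. For $r\le r_0$ we have $b\le0\le Z-c_0Q$, and for $r\ge r_0$ both inequalities are reversed. Thus $\la b,Z\ra=\la b,Z-c_0Q\ra\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:spectral}]
The condition $\la v,Q_x\ra=0$ says that $v_x$ is orthogonal to $Q$. Hence
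$$
\la v_x,Q^3\ra=\la v_x,a\ra,\qquad \la v,xQ\ra=\la v_x,W\ra=\la v_x,b\ra .
$$
By Lemmas \ref{L:six} and \ref{L:corr},
$$
\|a+2b\|^2=\|a\|^2+4\big(\la a,b\ra+\|b\|^2\big)\le3M_Q .
$$
It follows that
$$
\frac4{M_Q}\la v_x,a\ra\la v_x,b\ra\le\frac1{2M_Q}\la v_x,a+2b\ra^2\le\frac32\|v_x\|^2 ,
$$
which is the first inequality of the proposition.

For the second, the one-dimensional bound $\sup_xv^2\le\|v\|_{L^2_x}\|v_x\|_{L^2_x}$ gives $\int Q^2v^2\lesssim\|v\|\,\|v_x\|$. So
$$
\|v\|_{H^1}^2=\la\cL v,v\ra+3\int Q^2v^2\le\la\cL v,v\ra+\frac12\|v\|^2+C\|v_x\|^2 .
$$
Since $\la v,Q\ra=0$, we have $\la\cL v,v\ra\ge0$ by \eqref{E:L}. We conclude that $\|v\|_{H^1}^2\lesssim\la\cL v,v\ra+\frac12\|v_x\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

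\bibitem{BGMY} F. Bozgan, T.-E. Ghoul, N. Masmoudi and K. Yang, \emph{Blow-up dynamics for the $L^2$ critical case of the 2D Zakharov-Kuznetsov equation}, arXiv:2406.06568.

\bibitem{BrL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{CLY} G. Chen, Y. Lan and X. Yuan, \emph{On the near soliton dynamics for the 2D cubic Zakharov-Kuznetsov equations}, arXiv:2407.00300.

\bibitem{CMPS} R. C\^ote, C. Mu\~noz, D. Pilod and G. Simpson, \emph{Asymptotic stability of high-dimensional Zakharov-Kuznetsov solitons}, Arch. Ration. Mech. Anal. 220 (2016), 639--710.

\bibitem{CM} S. Cuccagna and M. Maeda, \emph{On stabilization at a soliton for generalized Korteweg-de Vries pure power equation for any power $p\in(1,5)$}, arXiv:2502.05579.

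\bibitem{Fam} A. V. Faminskii, \emph{The Cauchy problem for the Zakharov-Kuznetsov equation}, Differential Equations 31 (1995), 1002--1012.

\bibitem{FHRY} L. G. Farah, J. Holmer, S. Roudenko and K. Yang, \emph{Blow-up in finite or infinite time of the 2D cubic Zakharov-Kuznetsov equation}, arXiv:1810.05121.

\bibitem{HR} J. Holmer and S. Roudenko, \emph{Spectral property for the 2D Zakharov-Kuznetsov equation}, arXiv:2605.27341.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KM} C. E. Kenig and Y. Martel, \emph{Asymptotic stability of solitons for the Benjamin-Ono equation}, Rev. Mat. Iberoam. 25 (2009), 909--970.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. 24 (2022), 2133--2167.

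\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LP} F. Linares and A. Pastor, \emph{Well-posedness for the two-dimensional modified Zakharov-Kuznetsov equation}, SIAM J. Math. Anal. 41 (2009), 1323--1339.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{Ma} Y. Martel, \emph{Linear problems related to asymptotic stability of solitons of the generalized KdV equations}, SIAM J. Math. Anal. 38 (2006), 759--781.

\bibitem{MM00} Y. Martel and F. Merle, \emph{A Liouville theorem for the critical generalized Korteweg-de Vries equation}, J. Math. Pures Appl. 79 (2000), 339--425.

\bibitem{MM02} Y. Martel and F. Merle, \emph{Blow up in finite time and dynamics of blow up solutions for the $L^2$-critical generalized KdV equation}, J. Amer. Math. Soc. 15 (2002), 617--664.

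\bibitem{MM05} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity 18 (2005), 55--80.

\bibitem{MMR} Y. Martel, F. Merle and P. Rapha\"el, \emph{Blow up for the critical generalized Korteweg-de Vries equation. I: Dynamics near the soliton}, Acta Math. 212 (2014), 59--140.

\bibitem{Me} F. Merle, \emph{Existence of blow-up solutions in the energy space for the critical generalized KdV equation}, J. Amer. Math. Soc. 14 (2001), 555--578.

\bibitem{RV} F. Ribaud and S. Vento, \emph{A note on the Cauchy problem for the 2D generalized Zakharov-Kuznetsov equations}, C. R. Math. Acad. Sci. Paris 350 (2012), 499--503.

\bibitem{Ta} M. Tang, \emph{Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$}, arXiv:2409.06915.

\bibitem{W83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

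\bibitem{W85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{On three-dimensional solitons}, Sov. Phys. JETP 39 (1974), 285--286.

\end{thebibliography}

\end{document}
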